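\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Inducibility of layered configurations in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a set of vertices of the hypercube $Q_d$. Its $d$-cube density is the limit, as $n$ goes to infinity, of the largest fraction of sub-$d$-cubes of $Q_n$ that a set of vertices can meet in an exact copy of $H$. We call $H$ layered if membership in $H$ depends only on the distance from a fixed vertex. We characterize the layered configurations whose density is bounded away from zero: either the pattern of layers has bounded period, or it becomes constant or alternating after boundedly many layers are deleted at one end. We find the density exactly whenever the period is less than $d/2$, and asymptotically for almost all layered configurations. For layered configurations with $d\geq 3$ we also prove the conjecture of Goldwasser and Hansen on densities larger than $5/8$.
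\end{abstract}
\maketitle

\section{Introduction}

We regard the vertices of the $n$-cube $Q_n$ as the subsets of $[n]=\{1,\ldots,n\}$. We write $x+y$ for symmetric difference, and $x+a$ for $x+\{a\}$. The weight of $x$ is $|x|$. A sub-$d$-cube is a set $\{v+I: I\subseteq J\}$ with $|J|=d$, and the elements of $J$ are its \emph{directions}. There are $\binom nd2^{n-d}$ sub-$d$-cubes.

A \emph{configuration} in $Q_d$ is a set $H$ of vertices, and its \emph{exact copies} are its images under the automorphisms of $Q_d$. For $S\subseteq V(Q_n)$, consider the fraction of sub-$d$-cubes that meet $S$ in an exact copy of $H$. By averaging, the maximum of this fraction over all $S$ does not increase with $n$. Its limit $\lambda(H,d)$ is the \emph{$d$-cube density} of $H$. It was introduced by Goldwasser and Hansen \cite{GH1,GH} as a counterpart of the inducibility $\ind(G)$ of a graph \cite{PG}.

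For graphs, a basic question is which large graphs can have large inducibility. Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT} conjectured the bound $\frac1e+o(1)$ for all graphs other than complete and empty ones, and this was proved in \cite{KST,FS,MMNT}. Ueltzen \cite{U} then showed that the inducibility is bounded away from zero precisely when all but boundedly many vertices can be permuted freely. In the hypercube, the configurations whose coordinates can be permuted freely are the \emph{layered} ones, in which membership depends only on the distance from a fixed vertex.

These are exactly the configurations for which the upper bound method of \cite{GH} gives nothing. That method counts the good subcubes through one vertex, and by \cite[Theorem 5.1]{GH} it yields the bound $1$ if and only if $H$ is layered. Bodn\'ar and Pikhurko \cite{BP}, and independently Baber, used flag algebras to find the densities of three layered configurations in $Q_3$. One of the three has a proof by hand in \cite{BP}, where a more general unpublished result of Goldwasser and Hansen is mentioned. We have not seen that result, and it may overlap with Theorem \ref{thm:periodic}. We know of no other published exact value for a nontrivial layered configuration.

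In this paper we treat layered configurations in all dimensions. Our main result, Theorem \ref{thm:main}, attaches to each nontrivial one an explicit integer $q$ and shows that
\[
\frac1{e^2q}\leq\lambda(H,d)\leq\max\left\{\frac6q,\frac{10}{\sqrt d}\right\}.
\]
So the density is bounded away from zero if and only if $q$ is bounded. Symmetry alone is therefore not enough in the hypercube, in contrast to graphs. Two constructions give large density: periodic layers, and Hamming balls around random centers. The main upper bound comes from growing a small subcube at random along its layers. It is exact for exponentially many configurations in $Q_d$, and asymptotically sharp for almost all layered ones.

We do not settle the conjectures of \cite{GH} on large densities for configurations that are not layered. Nor do we settle the conjecture of Alon, Axenovich and Goldwasser \cite{AAG} that the density of one vertex tends to $\frac1e$, whose analogue for affine subspaces was proved by Chao, Xu and Zakharov \cite{CXZ}. We do show that, apart from the patterns of period at most $5$, one vertex is asymptotically the densest layered configuration.

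In Section \ref{sec:layered} we encode layered configurations by words and state the main theorem. Section \ref{sec:lower} gives the constructions and Section \ref{sec:upper} the upper bounds. In Section \ref{sec:families} we treat periodic and typical words, and in Section \ref{sec:large} the largest densities. In Section \ref{sec:other} we prove one further conjecture from \cite{GH} and disprove another. Section \ref{sec:open} lists open problems.

\section{Layered Configurations}\label{sec:layered}

It is convenient to color the vertices of $Q_n$ with any number of colors, a configuration being a coloring with $0$ and $1$. Let $w=w_0w_1\cdots w_d$ be a word whose letters are colors. A sub-$d$-cube with direction set $J$ is a \emph{copy of $w$} if it has a vertex $v$ such that $v+I$ has color $w_{|I|}$ for all $I\subseteq J$. We then say that it is \emph{layered from} $v$. Let $\lambda(w)$ be the limit of the largest possible fraction of copies of $w$. For binary $w$ this is $\lambda(H,d)$, where $H=\{x:w_{|x|}=1\}$.

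We write $w^R$ for the reverse of $w$ and $w[x,y]$ for the \emph{factor} $w_x\cdots w_y$. A positive integer $p$ is a \emph{period} of $w$ if $w_i=w_{i+p}$ whenever both are defined. A \emph{break} of $w$ is an index $i$ with $w_i\neq w_{i+2}$. A word with no break is \emph{trivial}, and has density $1$. Let $p(w)$ be the least period of $w$. Let $r(w)$ be the least number of letters whose deletion from one end of $w$ leaves a trivial word.

\begin{theorem}\label{thm:main}
If $w=w_0\cdots w_d$ is nontrivial and $q=\min\{p(w),r(w)\}$, then
\[
\frac1{e^2q}\leq\lambda(w)\leq\max\left\{\frac6q,\frac{10}{\sqrt d}\right\}.
\]
\end{theorem}

Table \ref{tab} collects our bounds for some natural classes of words.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Configuration & Construction & Lower Bound & Upper Bound\\
\hline\hline
Least period $p$, $3\leq p<d/2$ & Layered mod $p$ & $1/p$ or $2/p$ & the same\\
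\hline
Almost every binary word & Layered & $1/(d+1)$ & $1/(d-\lceil2\log_2d\rceil)$\\
\hline
Ball $1^r0^{d+1-r}$, $r\leq d/2$ & Random balls & $1/(e^2r)$ & $6/r$\\
\hline
Antipodal pair $10^{d-1}1$ & Layered mod $d$ & $1/d$ & $10/\sqrt d$\\
\hline
\end{tabular}
\caption{Bounds for layered configurations in $Q_d$.}
\label{tab}
\end{table}

Fix a coloring of $Q_n$. A \emph{$j$-frame} is a tuple $F=(v;a_1,\ldots,a_j)$ consisting of a vertex and $j$ distinct directions. It is \emph{layered} if the subcube it spans is layered from $v$, and it then has a word of $j+1$ letters. Its \emph{opposite} is $(v+a_1+\cdots+a_j;a_j,\ldots,a_1)$, which has the reversed word. For $0\leq x\leq y\leq j$ put
\[
F[x,y]=(v+a_1+\cdots+a_x;\ a_{x+1},\ldots,a_y).
\]
For a layered frame $F$, the directions that extend it upward and downward form the sets
\begin{align*}
U(F)&=\{b\notin\{a_1,\ldots,a_j\}:(v;a_1,\ldots,a_j,b)\text{ is layered}\},\\
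D(F)&=\{b\notin\{a_1,\ldots,a_j\}:(v+b;b,a_1,\ldots,a_j)\text{ is layered}\}.
\end{align*}
Passing to the opposite frame interchanges these sets. Deleting a direction from $F$, or passing to $F[x,y]$, can only enlarge them.

\begin{lem}\label{lem:rigid}
Let $F=(v;a_1,\ldots,a_j)$ be a layered frame with a nontrivial word $u$.
\begin{enumerate}
\item The subcube spanned by $F$ is layered only from $v$ and from its antipode in that subcube.
\item The sets $U(F)$ and $D(F)$ are disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose the subcube is layered from $v+J$, and that $a\in J$ and $b\notin J$ are two of its directions. Let $I$ be a set of $i$ of the other directions. The vertices $v+I$ and $v+I+a+b$ are equally far from $v+J$. Hence $u_i=u_{i+2}$ for $0\leq i\leq j-2$, a contradiction.

Now suppose $b\in U(F)\cap D(F)$, and let $I$ be a set of $i$ directions of $F$, where $0<i<j$. The vertex $v+I+b$ has color $u_{i+1}$ because $b\in U(F)$, and color $u_{i-1}$ because $b\in D(F)$. Again $u$ is trivial.
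\end{proof}

In particular, a copy of a nontrivial word $w$ is a copy of no words other than $w$ and $w^R$.

\begin{lem}\label{lem:project}
Let $0\leq j<d$, and let $f$ assign a color to each colored $j$-cube, with isomorphic cubes receiving the same color. For $0\leq i\leq d-j$, let $u_i$ be the value of $f$ on a copy of $w[i,i+j]$. Then $\lambda(w)\leq\lambda(u)$.
\end{lem}
\begin{proof}
Fix a set $J$ of $j$ directions. The sub-$j$-cubes with direction set $J$ are the vertices of a cube $Q_{n-j}$, which we color by $f$. A copy of $w$ whose directions include $J$ becomes a copy of $u$. Now average over $J$.
\end{proof}

\section{Lower Bounds by Construction}\label{sec:lower}

The first construction is the layered one of \cite{GH}. The \emph{periodic extension} of $w$ is the two-way infinite word of period $p(w)$ that extends $w$.

\begin{prop}\label{prop:layers}
We have $\lambda(w)\geq 1/p(w)$. If $w^R\neq w$ and $w^R$ is a factor of the periodic extension of $w$, then $\lambda(w)\geq 2/p(w)$.
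\end{prop}
\begin{proof}
Let $z$ be the periodic extension, and give $x$ the color $z_{|x|}$. A sub-$d$-cube of least weight $i$ is a copy of $z[i,i+d]$. The least weight of a random sub-$d$-cube is binomial with parameters $n-d$ and $\frac12$, so it is asymptotically uniform modulo $p(w)$. One residue gives $w$, and in the second case another gives $w^R$.
\end{proof}

The second construction extends the random construction for one vertex in \cite{GH}. We replace the random vertices by the centers of large Hamming balls, as in a random covering code.

\begin{prop}\label{prop:balls}
If $w$ is nontrivial and $r=r(w)$, then
\[
\lambda(w)\geq\frac1{er}\left(1-\frac1r\right)^{r-1}\geq\frac1{e^2r}.
\]
\end{prop}
\begin{proof}
We may assume that $w[r,d]$ is trivial. It has at least two letters, so we can extend $w$ to the right by the rule $w_{i+2}=w_i$ for $i\geq r$.

Fix $\theta\in(0,1)$ and let $R=\lfloor \theta n/(1+\theta)\rfloor$. There are $N_i=2^{d-1}\binom{n-d}{i}$ vertices of even weight at distance $i$ from any given sub-$d$-cube. Put $N=\sum_{i<R+r}N_i$. The ratio $N_{i-1}/N_i$ increases with $i$, and tends to $\theta$ when $i-R$ is fixed. Hence $N_R/N\to\theta^{r-1}(1-\theta)$ as $n\to\infty$.

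Make each vertex of even weight a \emph{center} independently with probability $1/N$. Let $\delta(y)$ be the distance from $y$ to the nearest center. Give $y$ the color $w_{\delta(y)-R}$ when this is defined, and any color otherwise.

Consider a sub-$d$-cube $C$. With probability $\frac{N_R}{N}(1-\frac1N)^{N-1}\geq\frac{N_R}{eN}$, some center $c$ is at distance exactly $R$ from $C$ and all other centers are at distance at least $R+r$. Suppose this happens. Let $v$ be the vertex of $C$ nearest to $c$, and let $y\in C$ be at distance $i$ from $v$. If $i<r$, then $\delta(y)=R+i$. If $i\geq r$, then $\delta(y)\geq R+r$, and $\delta(y)\equiv R+i\pmod 2$ because all centers have even weight. In both cases $y$ has color $w_i$, so $C$ is a copy of $w$.

Thus $\lambda(w)\geq\theta^{r-1}(1-\theta)/e$. Let $\theta$ tend to $1-\frac1r$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Growing a frame}
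Let $M(w,m)$ be the largest number of positions, among $m$ consecutive positions of any word, at which $w$ or $w^R$ begins. In the next proof we read a random word from an arbitrary coloring of $Q_n$, and show that $w$ occurs in it at least as often as it occurs among subcubes.

\begin{theorem}\label{thm:window}
Let $1\leq m<d$ and $j=d-m-1$. If the factors $w[i,i+j]$ with $1\leq i\leq m$ are all nontrivial, then
\[
\lambda(w)\leq\frac{M(w,m)}m.
\]
\end{theorem}
\begin{proof}
Fix a coloring of $Q_n$ with $G$ copies of $w$, and let $\mathcal F$ be the set of frames with word $w$. Put $\varepsilon=2$ if $w$ is a palindrome and $\varepsilon=1$ otherwise. By Lemma \ref{lem:rigid}, $|\mathcal F|=\varepsilon\, d!\,G$.

Let $E$ be a layered $j$-frame with a nontrivial word. Starting from $E$, repeatedly extend the current frame $E^*$ upward by a uniformly random element of $U(E^*)$, until this set is empty. Independently, start again from $E$ and extend downward in the same way. The words of the two final frames share the word of $E$, and together they form a random word $u(E)$. We index it so that the word of $E$ occupies positions $0,\ldots,j$. Let $X(E)$ be the number of $i\in[m]$ such that $w$ begins at position $-i$ of $u(E)$.

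Let $E'$ be the opposite of $E$. Then $u(E')$ is distributed as the image of $u(E)$ under the reflection $k\mapsto j-k$. This reflection turns an occurrence of $w$ beginning at $-i$ into an occurrence of $w^R$ beginning at $-(m+1-i)$. Hence
\[
\mathbb EX(E)+\mathbb EX(E')\leq\varepsilon M(w,m).
\]
By Lemma \ref{lem:rigid}(1), a sub-$j$-cube is spanned by at most $j!$ such pairs $\{E,E'\}$. Therefore
\begin{equation}\label{eq:above}
\sum_E\mathbb EX(E)\leq\varepsilon M(w,m)\,n^j2^{n-j}.
\end{equation}

Now take $F=(v;a_1,\ldots,a_d)\in\mathcal F$ and $i\in[m]$. Let $P_i(F)$ be the probability that the process started from $F[i,i+j]$ makes $a_{i+j+1},\ldots,a_d$ its first upward choices and $a_i,\ldots,a_1$ its first downward choices. Then
\[
P_i(F)=\prod_{y=i+j}^{d-1}\frac1{|U(F[i,y])|}\ \prod_{x=1}^{i}\frac1{|D(F[x,i+j])|}.
\]
For fixed $E$ and $i$, the events belonging to different frames $F$ with $F[i,i+j]=E$ are disjoint. Each of them makes $w$ begin at position $-i$ of $u(E)$. So
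\begin{equation}\label{eq:below}
\sum_{F\in\mathcal F}\sum_{i=1}^mP_i(F)\leq\sum_E\mathbb EX(E).
\end{equation}

Multiply the expressions for $P_1(F),\ldots,P_m(F)$. Each of the $\binom{m+1}2$ pairs $(x,y)$ with $1\leq x$ and $x+j\leq y\leq d-1$ appears once in an upward factor and once in a downward factor, and no other pair appears. The word of $F[x,y]$ is nontrivial, so Lemma \ref{lem:rigid}(2) gives
\[
\prod_{i=1}^mP_i(F)=\prod_{(x,y)}\frac1{|U(F[x,y])|\,|D(F[x,y])|}\geq\left(\frac2n\right)^{m(m+1)}.
\]
By the inequality of arithmetic and geometric means, $\sum_iP_i(F)\geq m(2/n)^{m+1}$. Combining this with \eqref{eq:above} and \eqref{eq:below}, and using $j+m+1=d$, we get
\[
G\leq\frac{M(w,m)}m\cdot\frac{n^d2^{n-d}}{d!}.
\]
Divide by $\binom nd2^{n-d}$ and let $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:t}
Let $w$ be nontrivial, and let $t$ be the number of letters outside a longest trivial factor of $w$. Then $\lambda(w)\leq\max\{2/p(w),6/t\}$.
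\end{cor}
\begin{proof}
We may assume $t\geq3$. Let $m=\min\{p(w),t-2\}$. Factors with $d-m$ letters are longer than every trivial factor, so Theorem \ref{thm:window} applies. Two occurrences of $w$ begin at least $p(w)$ positions apart, and the same holds for $w^R$. Hence $M(w,m)\leq2$. Finally, $2/(t-2)\leq6/t$.
\end{proof}

\subsection{Words with a long trivial middle}
Corollary \ref{cor:t} says nothing about a word such as $10^{d-1}1$. For these words we pair the upward extensions of one end with the downward extensions of the other.

\begin{theorem}\label{thm:ends}
Let $d>100$. Suppose $w[s,d-s']$ is a maximal trivial factor of $w$, where $s,s'\geq1$ and $s+s'\leq\sqrt d$. Then $\lambda(w)\leq7/\sqrt d$.
\end{theorem}
\begin{proof}
By maximality, $s-1$ and $d-s'-1$ are breaks of $w$, and there is no break between them. The hypotheses hold for $w^R$ with $s$ and $s'$ interchanged. Let $h=\lceil\sqrt d\rceil\leq1.1\sqrt d$. We consider integers $k$ with $h<k\leq2h$, so that $k<d/4$.

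Fix an optimal coloring of $Q_n$, let $\mathcal F$ be the set of frames with word $w$, and put $T=n^d2^{n-d}$. Then $|\mathcal F|\geq(\lambda(w)-o(1))T$ as $n\to\infty$. Let $\rho_i$ and $\rho_i'$ be the fractions of sub-$i$-cubes that are copies of $w[0,i]$ and of $w^R[0,i]$.

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:telescope}
\sum_{h<k\leq2h}(\rho_{d-k}+\rho'_{d-k})\leq4.
\end{equation}
Let $d-2h\leq i<d-h$. The word $w[0,i]$ has its last break at $s-1$, while its reverse has a break at $i-s-1\geq s$. So it is not a palindrome, and each copy has a unique vertex from which it reads $w[0,i]$. Call this vertex its bottom.

Choose a uniformly random chain $C_0\subset C_1\subset\cdots\subset C_d$ of subcubes with $\dim C_i=i$. Let $\mathcal E_i$ be the event that $C_i$ is a copy of $w[0,i]$ whose bottom is not in $C_{i-1}$. It has probability $\rho_i/2$.

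Suppose $\mathcal E_i$ and $\mathcal E_{i'}$ both hold, with $d-2h\leq i<i'<d-h$. Then $C_i$ is a copy of some $w[x,x+i]$ with $x\geq1$ and $x+i\leq i'\leq d-s'$. Counting from its first letter, this factor has no break at position $s-1$ or later. So it is neither $w[0,i]$ nor the reverse of $w[0,i]$, contrary to Lemma \ref{lem:rigid}(1). The events are therefore disjoint, and $\sum_k\rho_{d-k}\leq2$. The same argument for $w^R$ proves \eqref{eq:telescope}.

\smallskip
\noindent\textbf{Step 2.} Fix $k$. For $F=(v;a_1,\ldots,a_d)\in\mathcal F$ write $A=F[0,d-k]$ and $B=F[k,d]$. We show that
\begin{equation}\label{eq:overlap}
\sum_{F\in\mathcal F}|U(A)\cap D(B)|\leq\frac{2n}d\,T.
\end{equation}
Let $b\in U(A)\cap D(B)$. Then $b$ is none of the $a_l$, so $F$ and $b$ span a sub-$(d+1)$-cube $K$. Call a direction of $K$ \emph{useful} if one of the two facets of $K$ in which that coordinate is fixed is a copy of $w$. Thus $b$ is useful. We claim that no $a_l$ with $k<l\leq d-k$ is useful.

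Suppose a facet $C$ in which $a_l$ is fixed is a copy of $w$. Replacing $F$ by its opposite and $w$ by $w^R$ if necessary, we may assume that $v\in C$. Let $E$ be $F$ with $a_l$ deleted. Its word $w[0,d-1]$ is nontrivial, and it spans a facet of $C$. By Lemma \ref{lem:rigid}(1), $C$ is layered from $v$ or from $v+b$. That is, $b\in U(E)$ or $b\in D(E)$.

If $b\in D(E)$, then $b$ extends the frame $E[0,d-k-1]$ downward. This frame is $A$ with $a_l$ deleted, so $b$ also extends it upward. Its word is nontrivial, which contradicts Lemma \ref{lem:rigid}(2).

If $b\in U(E)$, then the word $w'$ of $C$, read from $v$, is $w$ or $w^R$, and it agrees with $w$ in positions $0,\ldots,d-1$. For $k<i<d$, choose a set $I$ of $i$ directions of $E$ that includes $a_1,\ldots,a_k$. The vertex $v+I+b$ has color $w'_{i+1}$. Since $b\in D(B)$, it also has color $w_{i-1}=w'_{i-1}$. So $w'[k,d]$ is trivial. But $w$ has a break at $d-s'-1\geq k$, and $w^R$ has one at $d-s-1\geq k$. This proves the claim.

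Now fix a sub-$(d+1)$-cube $K$ with $g\geq1$ useful directions, and order its directions at random as $a_1,\ldots,a_d,b$. The probability that $b$ is useful and no $a_l$ with $k<l\leq d-k$ is useful is at most
\[
\frac g{d+1}\left(\frac{2k}d\right)^{g-1}\leq\frac1{d+1},
\]
since $2k/d<\frac12$. Each ordering comes from at most four frames $F\in\mathcal F$ in $K$, as there are two choices of facet and at most two choices of $v$ in each. So there are at most $\frac4{d+1}n^{d+1}2^{n-d-1}$ pairs $(F,b)$, which gives \eqref{eq:overlap}.

\smallskip
\noindent\textbf{Step 3.} There are at most $\rho_{d-k}\,n^{d-k}2^{n-d+k}=\rho_{d-k}(2/n)^kT$ frames with word $w[0,d-k]$. Each is the frame $A$ for at most $|U(A)|^k$ members of $\mathcal F$, because $a_{d-k+1},\ldots,a_d$ all lie in $U(A)$. This and the symmetric statement for $B$ give
\[
(\rho_{d-k}+\rho'_{d-k})\,T\geq\sum_{F\in\mathcal F}\left[\left(\frac{2|U(A)|}n\right)^{-k}+\left(\frac{2|D(B)|}n\right)^{-k}\right].
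\]
Put $\eta=|U(A)\cap D(B)|/n$, so that $|U(A)|+|D(B)|\leq(1+\eta)n$. By convexity, the expression in brackets is at least $2(1+\eta)^{-k}\geq2(1-k\eta)$. Now \eqref{eq:overlap} yields
\[
\rho_{d-k}+\rho'_{d-k}\geq2\left(\lambda(w)-\frac{2k}d\right)-o(1).
\]
Summing over $k$ and using \eqref{eq:telescope}, we obtain $\lambda(w)\leq\frac2h+\frac{4h}d\leq\frac7{\sqrt d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Propositions \ref{prop:layers} and \ref{prop:balls}. For the upper bound we may assume $d>100$. Take a longest trivial factor, and let $t$ be the number of letters outside it. If $t>\sqrt d$, apply Corollary \ref{cor:t}. If the factor is at an end of $w$, then $t=r(w)$, and Corollary \ref{cor:t} again suffices. In the remaining case apply Theorem \ref{thm:ends}.
\end{proof}

\section{Periodic and Typical Configurations}\label{sec:families}

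For words of short period, the layered construction is optimal.

\begin{theorem}\label{thm:periodic}
Let $w=w_0\cdots w_d$ have least period $p$, where $3\leq p<d/2$. If $w^R\neq w$ and $w^R$ is a factor of the periodic extension of $w$, then $\lambda(w)=2/p$. Otherwise $\lambda(w)=1/p$.
\end{theorem}
\begin{proof}
The lower bounds are Proposition \ref{prop:layers}. A trivial factor with $p+1$ letters has equal first and last letters. It would make $w$ trivial if $p$ is even, and constant if $p$ is odd. So there is no such factor. Since $d-p\geq p+1$, Theorem \ref{thm:window} applies with $m=p$.

Each of $w$ and $w^R$ begins at most once in $p$ consecutive positions, so $M(w,p)\leq2$. If equality holds, then $w\neq w^R$, and an occurrence of $w$ overlaps an occurrence of $w^R$ in at least $d+2-p\geq p$ letters. Both words have period $p$, so $w^R$ is then a factor of the periodic extension of $w$.
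\end{proof}

\begin{theorem}\label{thm:typical}
All but an $O(1/d)$ fraction of the binary words $w_0\cdots w_d$ satisfy
\[
\frac1{d+1}\leq\lambda(w)\leq\frac1{d-\lceil2\log_2d\rceil}.
\]
\end{theorem}
\begin{proof}
The lower bound holds because $p(w)\leq d+1$. Let $\ell=\lceil2\log_2d\rceil$ and choose $w$ at random. It has a trivial factor with $\ell$ letters with probability at most $4(d+1)2^{-\ell}$. For each $i$, its proper prefix and suffix with $i$ letters coincide with probability $2^{-i}$. A given prefix or suffix with $i$ letters is a palindrome with probability $2^{-\lfloor i/2\rfloor}$. Summing over $i\geq\ell$, we see that with probability $1-O(1/d)$ none of these events occurs.

In that case, occurrences of $w$ or $w^R$ at two different positions overlap in fewer than $\ell$ letters, so $M(w,d-\ell)=1$. Apply Theorem \ref{thm:window} with $m=d-\ell$.
\end{proof}

\section{Configurations of Large Density}\label{sec:large}

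Goldwasser and Hansen \cite[Conjecture 9.2]{GH} conjectured that if $\frac58<\lambda(H,d)<1$, then either $H$ is layered and has density $\frac23$, or it is one exceptional configuration in $Q_3$. We prove this for layered configurations with $d\geq3$, and identify those of density $\frac23$.

The proof uses four results for $Q_3$. By \cite[Theorem 1]{BP},
\begin{equation}\label{eq:small}
\lambda(1001)=\tfrac13,\qquad\lambda(0100)=\tfrac23,\qquad\lambda(1100)=\tfrac12,
\end{equation}
and Baber's flag algebra bound, reported in \cite{GH,AAG}, is $\lambda(1000)\leq0.61005$. These results were obtained by computer, and only Theorem \ref{thm:gap} depends on them. Note that $\lambda(1000)\geq\frac12$ by Proposition \ref{prop:layers}.

Call a word \emph{special} if it is not a palindrome and is a factor of $\cdots xxyxxy\cdots$ for two distinct letters $x$ and $y$.

\begin{theorem}\label{thm:gap}
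Let $w=w_0\cdots w_d$ be nontrivial, with $d\geq3$. If $w$ is special, then $\lambda(w)=\frac23$. Otherwise $\lambda(w)\leq\lambda(1000)<\frac58$.
\end{theorem}
\begin{proof}
Special words have density at least $\frac23$ by Proposition \ref{prop:layers}. We prove the upper bounds by induction on $d$, for all alphabets at once. By Lemma \ref{lem:project} with $j=0$, merging letters cannot decrease the density.

Let $d=3$. If an end letter occurs only once, merge the other letters to get $1000$ or its reverse. Otherwise, up to reversal, $w$ has one of the forms $xyzx$ with $y,z\neq x$, or $xyxx$, or $xxyy$. These reduce to the three words in \eqref{eq:small}, and the second form is special.

Let $d\geq4$, and put $u_i=\{w_i,w_{i+1}\}$ for $0\leq i<d$. Lemma \ref{lem:project} with $j=1$ gives $\lambda(w)\leq\lambda(u)$. It suffices to show that $u$ is nontrivial, and that $u$ is special only if $w$ is.

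Suppose $u$ is trivial. If $u_0=u_1$, then all the $u_i$ are equal and $w$ is trivial. If $u_0\neq u_1$, then $w_1,w_2,w_3$ all lie in $u_0\cap u_1$, which has one element. This gives $u_1=u_2=u_0$, a contradiction.

Suppose $u$ is a special factor of $\cdots PPQPPQ\cdots$. It has at least four letters and is not $QPPQ$, so it contains $u_{i-1}u_iu_{i+1}=PQP$ for some $i$. Then $w_i$ and $w_{i+1}$ both lie in $P\cap Q$. So they are the same letter $x$, with $Q=\{x\}$ and $P=\{x,y\}$. Since $u$ and one letter of $w$ determine $w$, the word $w$ is a factor of $\cdots xxyxxy\cdots$. It is not a palindrome, because $u$ is not.
\end{proof}

Let $U_d$ denote one vertex in $Q_d$, whose word is $10^d$. Recall from \cite{GH} that $\lambda(U_d,d)>\frac1e$.

\begin{theorem}\label{thm:spectrum}
Let $d\geq1000$ and $t=\lfloor d/2\rfloor$. If $w=w_0\cdots w_d$ is nontrivial and $\lambda(w)>\lambda(U_t,t)$, then $p(w)\in\{3,4,5\}$ and $\lambda(w)=2/p(w)$.
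\end{theorem}
\begin{proof}
Since $\lambda(w)>\frac1e$, Theorem \ref{thm:main} gives $p(w)\leq16$ or $r(w)\leq16$. In the first case Theorem \ref{thm:periodic} finishes the proof.

In the second case we may assume that the last break of $w$ is at $r-1$, where $r=r(w)$. Let $j=d-t$. Both $w[0,j]$ and its reverse have a break at position $r-1$ or later, and no factor $w[i,i+j]$ with $i\geq1$ does. Apply Lemma \ref{lem:project} with $f$ the indicator of being a copy of $w[0,j]$. By Lemma \ref{lem:rigid}(1) the resulting word is $10^t$. So $\lambda(w)\leq\lambda(U_t,t)$, a contradiction.
\end{proof}

\section{Two Further Conjectures}\label{sec:other}

\subsection{Another infinite family}
For $1\leq i<d$, let $E(d,i)$ consist of the vertices of $Q_d$ that have even weight both on the first $i$ coordinates and on the last $d-i$. The following confirms \cite[Conjecture 9.4]{GH} for $d\geq3$. The proof is the local method of \cite{GH}, with one auxiliary graph that serves for every vertex.

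\begin{prop}
If $d\geq3$, then $\lambda(E(d,i),d)=\ind(K_{i,d-i})$.
\end{prop}
\begin{proof}
The lower bound is \cite[Proposition 9.3]{GH}. Given $S\subseteq V(Q_n)$ and any vertex $v$, define a graph $G_v$ on $[n]$ by joining $a$ and $b$ when $\{v,v+a,v+b,v+a+b\}$ contains exactly one vertex of $S$. A square of $Q_d$ contains exactly one vertex of $E(d,i)$ if and only if its two directions lie in different blocks. So the directions of any sub-$d$-cube through $v$ that meets $S$ in an exact copy of $E(d,i)$ induce $K_{i,d-i}$ in $G_v$. Now average over $v$.
\end{proof}

\subsection{One vertex in $Q_d$}
It is conjectured in \cite[Conjecture 9.5]{GH} that $\lambda(U_d,d)=(1-2^{-d})^{2^d-1}$ for $d\geq5$. This fails for every such $d$. The layered lower bound $\frac12$ for $U_3$ from \cite{GH} can also be improved.

\begin{prop}
For $d\geq2$ we have $\lambda(U_d,d)\geq(1-2^{1-d})^{2^{d-1}-1}>(1-2^{-d})^{2^d-1}$. Moreover, $\lambda(U_3,3)\geq\frac{201}{400}$.
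\end{prop}
\begin{proof}
For the first statement, choose each vertex of even weight independently with probability $2^{1-d}$, and note that $(1-1/N)^{N-1}$ is strictly decreasing in $N$.

For the second, label each coordinate $a$ by an element $g_a$ of $\mathbb Z_4\times\mathbb Z_2$. Use each of $(1,0)$ and $(1,1)$ on a fraction $\frac3{10}$ of the coordinates, and each of the three involutions on a fraction $\frac2{15}$. Let $S=\{x:\sum_{a\in x}g_a=0\}$, whose density tends to $\frac18$. In the limit, the fraction of good sub-$3$-cubes is therefore the probability that a random sub-$3$-cube through a random $x\in S$ contains no other vertex of $S$.

The three directions change the sum by asymptotically independent increments. Each is uniform on the four elements of order $4$ with probability $\frac35$, and uniform on the involutions otherwise. When $3,2,1,0$ of the increments have order $4$, the probability that no nonempty subset of them sums to zero is $\frac7{16},\frac12,\frac23,0$ respectively. The total is
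\[
\frac7{16}\left(\frac35\right)^3+3\cdot\frac12\left(\frac35\right)^2\frac25+3\cdot\frac23\cdot\frac35\left(\frac25\right)^2=\frac{201}{400}.\qedhere
\]
\end{proof}

\section{Open Problems and Conjectures}\label{sec:open}

The term $10/\sqrt d$ in Theorem \ref{thm:main} is needed only for words whose longest trivial factor has $d-o(d)$ letters and is not at an end. We believe it is unnecessary.

\begin{conj}
There is a constant $C$ such that $\lambda(w)\leq C/\min\{p(w),r(w)\}$ for every nontrivial word $w$. In particular, two antipodal vertices have $d$-cube density $O(1/d)$.
\end{conj}

Theorem \ref{thm:typical} leaves a small gap for typical words. Is a layered construction exactly optimal for almost all of them? For Hamming balls, is Proposition \ref{prop:balls} asymptotically sharp when $r$ is fixed and $d\to\infty$?

The case $r=1$ of the last question is the conjecture of \cite{AAG} that $\lambda(U_d,d)\to\frac1e$. By Theorem \ref{thm:spectrum}, it would imply that the only limit points of layered densities above $\frac1e$ are $1$, $\frac23$, $\frac12$ and $\frac25$. Finally, Theorem \ref{thm:gap} reduces Conjecture 9.2 of \cite{GH} to two open cases: one vertex in $Q_2$, and configurations that are not layered.

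\end{document}
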